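\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\LC}{H}
\newcommand{\m}{\mathfrak m}
\newcommand{\ses}[3]{0 \to {#1} \to {#2} \to {#3} \to 0}

\begin{document}

\title[Dao's theorem via complementary minors]{Dao's theorem on dimension three hypersurfaces via complementary minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

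\begin{abstract}
Let $R$ be a local hypersurface of dimension $3$, and let $N$ be a reflexive module that is locally free on the punctured spectrum and has torsion first Chern class. Dao proved that $N$ is free if its endomorphism ring is maximal Cohen-Macaulay, and deduced that the Picard group of the punctured spectrum has no torsion. We prove this theorem in full using only textbook commutative algebra. Jacobi's identity for the minors of an inverse matrix replaces the theory of intersection multiplicities, and the splitting of one exact sequence replaces the theorems on vanishing of Tor.
\end{abstract}

\maketitle

\section{Introduction}

For a Noetherian local ring $(R,\m,k)$, write $U_R$ for the complement of the closed point in $\Spec R$. A conjecture of Gabber \cite{Ga} predicted that $\Pic(U_R)$ has no torsion when $R$ is a three-dimensional complete intersection. Dao settled the case of hypersurfaces, meaning rings whose completion is a regular local ring modulo one element. He obtained it from a statement about modules of arbitrary rank, which involves the first local Chern class $c_1$ recalled in Subsection \ref{chern}.

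\begin{thm}[Dao {\cite[Theorem 1.3]{Da}}]\label{mainTheorem}
Suppose that $R$ is a three-dimensional local hypersurface and that $N$ is a finitely generated reflexive $R$-module, locally free on $U_R$, with $c_1(N)$ torsion in $\CH^1(R)$. Then $N$ is free if and only if $\Hom_R(N,N)$ is maximal Cohen-Macaulay.
\end{thm}

Gabber's conjecture has since been proved for all complete intersections by \v{C}esnavi\v{c}ius and Scholze \cite{CS}, using perfectoid methods; that result concerns rank one. In arbitrary rank, \v{C}esnavi\v{c}ius \cite{Ce} has a freeness criterion in dimension at least $4$. Asgharzadeh \cite[Section 2]{As} gives a short argument in rank one for isolated singularities in an equicharacteristic or unramified regular ring, which quotes a Tor-rigidity theorem of Dao. The only proof of the whole of Theorem \ref{mainTheorem} that we know in the literature is the original one.

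The purpose of this note is to give a simpler proof. We keep Dao's plan, which is to show that a certain difference of lengths vanishes and then to deduce freeness. Each half becomes a direct computation.

\begin{enumerate}
\item The vanishing comes down to the case of a curve in $\Spec R$. Dao moves a module away from the curve with a refined Bourbaki sequence \cite{HJW}, converts the difference of lengths into an intersection multiplicity by a theorem of Hochster \cite{Ho}, and applies the vanishing theorem for such multiplicities \cite{Ro,GS}. We observe instead that the two lengths are the orders, along the curve, of two ideals of minors of a matrix factorization. By Jacobi's identity \emph{these two ideals are equal}.
\item To deduce freeness, Dao uses maximal Cohen-Macaulay approximations \cite{AB}, a four-term sequence relating $\Ext$ and $\Tor$, and the theorem of Huneke--Wiegand and Miller \cite{HW,Mi} on Tor-independent modules over hypersurfaces. We work with the first syzygy $M$ of $N$ and use only $\Ext$. The vanishing then says that $\Ext^2_R(M,M)=0$, and this splits the periodic resolution of $M$.
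\end{enumerate}

None of the results cited in (1) and (2) is used below, nor is any lemma of \cite{Da}. Beyond basic facts on depth, completion and divisors, we need the Auslander--Buchsbaum formula, the normality of regular local rings, the Smith normal form, and the finiteness of the normalization of a one-dimensional complete local domain. The ring $R$ may be of any characteristic, and it need not be complete or reduced.

Section \ref{notations} collects standard material, with the short proofs included. The theorem is proved in Section \ref{results}, where Proposition \ref{curves} is the key step. Section \ref{open} discusses what remains of the argument for complete intersections.

\section{Notations and preliminary results}\label{notations}

In this section and the next, $R$ is a local hypersurface of dimension $3$. We write $\hat R=T/(f)$, where $T$ is a complete regular local ring of dimension $4$ and $f\neq0$. (If $R$ is regular, take $T=\hat R[[t]]$ and $f=t$.) Modules are finitely generated, and $\ell$ denotes length. As $\depth R\ge2$, the scheme $U_R$ is connected, so a module that is locally free on $U_R$ has a well-defined rank.

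\subsection{The first local Chern class}\label{chern}
A module $X$ of dimension at most $2$ has a cycle $z(X)=\sum_p\ell(X_p)[p]$ in the free abelian group on the height one primes $p$ of $R$. The group $\CH^1(R)$ is the quotient of this free group by the cycles $z(R/(q,x))$, where $q$ is a minimal prime and $x\in R\setminus q$.

Let $N$ be locally free of rank $s$ on $U_R$. Choosing elements of $N$ that form a basis over the total quotient ring gives an exact sequence
\begin{equation}\label{Q}
\ses{R^s}NQ,\qquad \dim Q\le2 .
\end{equation}
Then $c_1(N)$ is the class of $z(Q)$ in $\CH^1(R)$. This agrees with the map $c_1$ of \cite[2.2]{Da}, which is additive, kills $R$, and is given by $z$ in dimension at most $2$.

\subsection{Minors}\label{minors}
We write $I_j(A)$ for the ideal generated by the $j\times j$ minors of a matrix $A$, with $I_0(A)=(1)$.

Let $A$ be an invertible $n\times n$ matrix over a commutative ring, and let $I,J\subseteq\{1,\dots,n\}$ both have $r$ elements. \emph{Jacobi's identity} states that
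\begin{equation}\label{jacobi}
\det A\cdot\det\big((A^{-1})_{I,J}\big)=\pm\det\big(A_{J^c,I^c}\big).
\end{equation}
To check it, permute rows and columns so that $I=J=\{1,\dots,r\}$. Let $C$ have the first $r$ columns of $A^{-1}$ and the last $n-r$ columns of the identity matrix. Then \eqref{jacobi} is the equation $\det A\cdot\det C=\det(AC)$.

\subsection{Matrix factorizations and the Herbrand difference}\label{mf}
The constructions here are due to Eisenbud \cite{Ei} and Buchweitz \cite{Bu}. Let $M\ne0$ be a maximal Cohen-Macaulay $R$-module that is locally free of rank $r$ on $U_R$. For any module $X$ and any $i>0$, the module $\Ext^i_R(M,X)$ has finite length. The \emph{Herbrand difference} is
\[
h_M(X)=\ell(\Ext^2_R(M,X))-\ell(\Ext^1_R(M,X)).
\]
Both lengths are unchanged when $R$, $M$ and $X$ are completed.

Suppose that $R$ is complete. Then $M$ is a torsion $T$-module, of projective dimension $1$ by the Auslander--Buchsbaum formula. So it is the cokernel of a square matrix over $T$, of size $n$ say, which we write as a transpose $A^t$. Since $fM=0$, the matrix $B=fA^{-1}$ has entries in $T$. Each $R$-module $X$ gives a periodic complex
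\[
C(X):\qquad \cdots\to X^n\xrightarrow{A}X^n\xrightarrow{B}X^n\xrightarrow{A}X^n\to\cdots .
\]
The complex $C(R)$ is exact, because $Ax=fy$ in $T^n$ forces $x=By$, and symmetrically. For the same reason $A^t$ and $B^t$ form a periodic free resolution of $M$. Therefore
\begin{equation}\label{ext}
\Ext^1_R(M,X)=\ker A'/\im A,\qquad \Ext^2_R(M,X)=\ker A/\im A',\qquad A'=B,
\end{equation}
with kernels and images taken in $X^n$.

\begin{lem}\label{basic}
The following hold whether or not $R$ is complete.
\begin{enumerate}
\item $h_M$ is additive on short exact sequences.
\item $\Ext^1_R(M,R)=0$ and $h_M(R)=0$.
\item $h_M(X)=0$ if $X$ has finite length.
\item If $\Ext^2_R(M,M)=0$, then $M$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
We may complete. A short exact sequence of modules gives one of periodic complexes, whose homology sequence is an exact hexagon of modules of finite length. This proves (1). Part (2) is the exactness of $C(R)$. For (3), note that $\ell(\ker A)+\ell(\im A)=n\,\ell(X)=\ell(\ker B)+\ell(\im B)$.

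For (4), let $M'$ be the first syzygy of $M$ in the periodic resolution. The second syzygy is $M$ again, so there is an exact sequence $\ses M{R^n}{M'}$. It splits, since $\Ext^1_R(M',M)=\Ext^2_R(M,M)=0$.
\end{proof}

\section{Main results}\label{results}

In the two propositions below, $M$ and $r$ are as in Subsection \ref{mf}.

\begin{prop}\label{curves}
If $\dim X\le1$, then $h_M(X)=0$.
\end{prop}

\begin{proof}
We may assume that $R$ is complete. We first show that
\begin{equation}\label{key}
I_{n-r}(A)=I_r(B).
\end{equation}
Let $p$ be a height one prime of $T$, with valuation $v_p$. Then $M_p\cong(T_p/fT_p)^r$, both sides being zero if $f\notin p$. Comparing lengths gives $v_p(\det A)=r\,v_p(f)$. Since $T$ is normal, $\det A=uf^r$ for a unit $u$ of $T$. Now \eqref{jacobi} gives
\[
\det(B_{I,J})=f^r\det\big((A^{-1})_{I,J}\big)=\pm u^{-1}\det(A_{J^c,I^c})
\]
whenever $|I|=|J|=r$, which proves \eqref{key}.

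By a prime filtration and Lemma \ref{basic}(1),(3), it suffices to treat $X=R/P$ for a prime $P$ with $\dim R/P=1$. The normalization $V$ of the complete domain $R/P$ is a discrete valuation ring, finite over $R/P$ (see \cite[Theorem 4.3.4]{SH}). The quotient $V/(R/P)$ has finite length, so we may take $X=V$ instead. Let $K$ be the fraction field of $V$.

Since $M_P$ is free of rank $r$, the matrix $A$ has rank $n-r$ over $K$. The homology of $C(V)$ has finite length, so $B$ has rank $r$ over $K$. Moreover $\ker B/\im A$ is the torsion submodule of $V^n/\im A$, because it is torsion and $V^n/\ker B$ is torsion-free. The same holds with $A$ and $B$ exchanged. Putting each matrix in Smith normal form over $V$, we read off
\[
\ell(\ker B/\im A)=\ell\big(V/I_{n-r}(A)V\big),\qquad
\ell(\ker A/\im B)=\ell\big(V/I_r(B)V\big).
\]
These lengths agree by \eqref{key}, so $h_M(V)=0$ by \eqref{ext}.
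\end{proof}

\begin{prop}\label{vanish}
If $N$ is locally free on $U_R$ and $c_1(N)$ is torsion, then $h_M(N)=0$.
\end{prop}

\begin{proof}
Define a homomorphism $\lambda$ from cycles to $\mathbb Z$ by $\lambda([p])=h_M(R/p)$. A prime filtration and Proposition \ref{curves} show that $h_M(X)=\lambda(z(X))$ whenever $\dim X\le2$. If $q$ is a minimal prime and $x\notin q$, the exact sequence
\[
0\to R/q\xrightarrow{x}R/q\to R/(q,x)\to0
\]
gives $h_M(R/(q,x))=0$. So $\lambda$ induces a homomorphism $\CH^1(R)\to\mathbb Z$, which must kill torsion elements. With $Q$ as in \eqref{Q}, we get $h_M(N)=h_M(Q)=\lambda(c_1(N))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainTheorem}]
If $N$ is free, so is $\Hom_R(N,N)$. Conversely, let $\Hom_R(N,N)$ be maximal Cohen-Macaulay. Choose an exact sequence
\begin{equation}\label{syz}
\ses MFN
\end{equation}
with $F$ free. We may assume that $M$ and $N$ are nonzero. Being reflexive, $N$ has depth at least $2$. Hence $M$ is maximal Cohen-Macaulay, and it is locally free on $U_R$ because $N$ is.

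\emph{Step 1: $\Ext^1_R(N,N)=0$.} Call this module $E$; it has finite length. Applying $\Hom_R(-,N)$ to \eqref{syz} gives exact sequences
\[
\ses{\Hom_R(N,N)}{\Hom_R(F,N)}D,\qquad \ses D{\Hom_R(M,N)}E .
\]
In the first, the left term has depth $3$ and the middle term has depth at least $2$, so $\LC^1_\m(D)=0$. In the second, the middle term has positive depth. So $E=\LC^0_\m(E)$ embeds in $\LC^1_\m(D)=0$.

\emph{Step 2: $M$ is free.} Apply $\Hom_R(N,-)$ to \eqref{syz}. Since $\Ext^2_R(N,-)=\Ext^1_R(M,-)$, we obtain an exact sequence
\[
\Ext^1_R(N,N)\to\Ext^1_R(M,M)\to\Ext^1_R(M,F).
\]
Its ends vanish by Step 1 and Lemma \ref{basic}(2), so $\Ext^1_R(M,M)=0$. Proposition \ref{vanish} now gives
\[
\ell(\Ext^2_R(M,M))=h_M(M)=h_M(F)-h_M(N)=0,
\]
and $M$ is free by Lemma \ref{basic}(4).

\emph{Step 3: $N$ is free.} By Step 2, $\Ext^2_R(N,-)=0$. A surjection $N\to k$ therefore induces a surjection $\Ext^1_R(N,N)\to\Ext^1_R(N,k)$. Thus $\Ext^1_R(N,k)=0$, and $N$ is free.
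\end{proof}

The hypersurface case of Gabber's conjecture follows as in \cite{Da}.

\begin{cor}\label{pic}
For a three-dimensional local hypersurface $R$, the group $\Pic(U_R)$ has no torsion.
\end{cor}

\begin{proof}
Given a line bundle $\mathcal L$ on $U_R$, let $N$ be the double dual of a finitely generated module extending it. The module $\Hom_R(N,N)$ has depth at least $2$, so it equals its module of sections over $U_R$, which is $\Gamma(U_R,\mathcal O)=R$. In \eqref{Q}, the cycle $z(Q)$ is the divisor of a section of $\mathcal L$. Hence $c_1(N)$ is the image of $\mathcal L$ under the usual homomorphism $\Pic(U_R)\to\CH^1(U_R)=\CH^1(R)$. If $\mathcal L$ is torsion, so is $c_1(N)$, and Theorem \ref{mainTheorem} shows that $\mathcal L$ is trivial.
\end{proof}

\begin{rmk}
Several steps have precedents. One has $h_M(X)=\theta^R(M^*,X)$, where $\theta^R$ is Hochster's pairing (see \cite{BvS}). So Proposition \ref{vanish} is a form of \cite[Proposition 3.1]{Da}, and its reduction to curves is Dao's. Steps 1 and 3 are standard, and have counterparts in \cite[Lemma 2.3, Corollary 3.3]{Da}. Lemma \ref{basic}(4) is the easiest case of a theorem of Avramov and Buchweitz \cite{AvB}. The formula $\det A=uf^r$ goes back to \cite{Ei}. Finally, the case of Serre's vanishing conjecture needed in \cite{Da}, where one module has dimension at most one, is older than the general theorem: Foxby \cite{Fo} treated it with the MacRae invariant, which is also a determinantal tool. Our contribution is the direct proof of Proposition \ref{curves} from \eqref{key}, together with the shortcut in Step 2.
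\end{rmk}

\section{Open questions}\label{open}

The regularity of $T$ was used only twice: to know that $\hat M$ has finite projective dimension over $T$, and to compute $\det A$. This gives a modest extension at no extra cost. Here $c_1(N)$ is again the class of $z(Q)$ in \eqref{Q}.

\begin{prop}\label{extension}
Let $R$ be a local ring with $\hat R=T/(f)$, where $T$ is a four-dimensional Cohen-Macaulay local ring and $f$ is a nonzerodivisor. Then Theorem \ref{mainTheorem} holds over $R$ for those $N$ whose completion has finite projective dimension over $T$.
\end{prop}

\begin{proof}
For $M$ as in \eqref{syz}, the $T$-module $\hat M$ has finite projective dimension. So Subsection \ref{mf} applies, with $A$ invertible over $T[1/f]$. The ideal $(\det A)$ is the zeroth Fitting ideal of $\hat M$ over $T$, hence it agrees with $(f^r)$ at every height one prime. Both ideals are generated by nonzerodivisors in a Cohen-Macaulay ring, so all their associated primes have height one. They are therefore equal, and $\det A=uf^r$ for a unit $u$. The rest of the proof is unchanged.
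\end{proof}

Dao asked in \cite[Section 4]{Da} whether Theorem \ref{mainTheorem} holds for every complete intersection of dimension $3$, and we do not know the answer. Proposition \ref{extension} reaches only modules with eventually periodic resolutions. In general the Betti numbers grow, and Lemma \ref{basic}(1) is no longer available. Even for torsion line bundles, where the conclusion is known by \cite{CS}, one may ask:

\begin{ques}
Is there a substitute for \eqref{key} in higher codimension that gives an elementary proof of Gabber's conjecture for all complete intersections?
\end{ques}

\end{document}
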